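\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathfrak X}
\newcommand{\p}{\mathfrak p}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the characterization of weakly Krull monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D[S]$ be the algebra of a torsion-free monoid $S$ over a domain $D$, and suppose that ascending chains of cyclic subgroups of the quotient group of $S$ terminate. Fadinger and Windisch determined when $D[S]$ is weakly Krull. We prove their theorem directly from the definitions, without $t$-ideals, primary decompositions or Nagata rings. The main step is a formula for localizations of $D[S]$, which follows by a short induction on the number of terms.
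\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of monoid algebras $D[S]$ consists in expressing a property of the algebra through the domain $D$ and the monoid $S$; the standard reference is Gilmer's book \cite{Gil84}. Gilmer and Parker \cite{GP74} did this for factoriality, and Chouinard \cite{Chou81} for the Krull property. Weakly Krull domains, which go back to Anderson, Mott and Zafrullah \cite{AMZ92}, behave differently already in one variable: by a result of Anderson, Houston and Zafrullah \cite[Proposition 4.11]{AHZ93}, the ring $D[X]$ is weakly Krull exactly when $D$ is weakly Krull and, in addition, a UMT-domain. In 2009, Chang \cite{Chang09} asked for the corresponding statement on monoid algebras.

In 2020, Fadinger and Windisch \cite[Theorem 3.7]{FW} gave the answer for monoids whose quotient group $G$ satisfies the ascending chain condition (ACC) on cyclic subgroups. Namely, $D[S]$ is weakly Krull if and only if $D$ and $S$ are weakly Krull and their height-one primes extend to height-one primes. With $K$ the quotient field of $D$, their proof treats $D[G]$ and $K[S]$ separately. It uses primary decompositions of principal ideals for both rings, and a study of maximal $t$-ideals for the second one.

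In 2022, Chang, Fadinger and Windisch \cite{CFW} settled the question for all $G$. On the way they gave a second proof of the above theorem \cite[Corollary 7]{CFW}, which is the shortest one known to us. It writes $D[S]$ as the intersection of $K[G]$ and a graded Nagata ring. Its brevity is due to the results it imports: the classification of the maximal $t$-ideals of $D[S]$ from \cite{AC05, BIK}, the description of the maximal ideals and maximal $t$-ideals of the Nagata ring from \cite{AC13}, and the $t$-theoretic characterization of weakly Krull domains from \cite{AMZ92}. It also needs the stability of the weakly Krull property under localization and under intersections of localizations.

In Section 3, we give a proof that requires none of these results. It rests on the formula
\[
D[S]_Q\cap K[G]=D_{Q\cap D}[S_{Q\cap S}],
\]
which holds for every prime ideal $Q$ of $D[S]$ and is verified in a few lines. With it, the intersection in the definition of a weakly Krull domain can be computed outright, and both implications are read off together. The one external ingredient is the Gilmer--Parker theorem that $K[G]$ is factorial. Both earlier proofs quote this fact or its Krull analogue; for completeness we append a short proof of it. In Section 4, we note that the argument also covers the more general statement \cite[Corollary 7]{CFW}, and we deduce the criteria for Krull and generalized Krull monoid algebras.

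The ideas we borrow are the following. The division of the height-one primes according to whether they contain a monomial is taken from \cite[Lemma 3.1]{FW}, and is proved again here. The argument for part 3 of Lemma \ref{spectrum} is a standard one for intersections of finite character. The induction in Lemma \ref{local} adapts the classical proof of McCoy's theorem on zero-divisors \cite{McCoy, Scott}, also familiar from associated primes of graded modules \cite[Section 3.5]{Eis}. A different induction on the number of terms occurs in the $t$-ideal computation of \cite[Proposition 3.6]{FW}. Our contribution is the observation that McCoy's argument can replace all of the ideal theory listed above.

\section{Preliminaries}

Monoids are commutative, cancellative and written additively. Throughout, $D$ is a domain with quotient field $K$, $S$ is a torsion-free monoid with quotient group $G$, and $R=D[S]$. A \textit{monomial} is an element $cX^x\in K[G]$ with $0\neq c\in K$ and $x\in G$. Each element of $K[G]$ is uniquely a sum of monomials with distinct exponents, called its \textit{terms}. Inverting all monomials of $R$ yields $K[G]$. We fix a total order on $G$ compatible with addition, as is possible for any torsion-free abelian group \cite[Corollary 3.4]{Gil84}. The \textit{leading term} of a non-zero element is the term with the largest exponent. Leading terms are multiplicative, and in particular $R$ is a domain.

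A \textit{prime ideal} of $S$ is a possibly empty subset $\p$ such that $\p+S\subseteq\p$ and $S\setminus\p$ is a submonoid. We put $S_\p=\{s-t\mid s\in S,\ t\in S\setminus \p\}$. For prime ideals $P$ of $D$, $\p$ of $S$ and $Q$ of $R$, we write
\begin{itemize}
\item $P[S]$ for the set of elements of $R$ with all coefficients in $P$,
\item $D[\p]$ for the set of elements of $R$ with all exponents in $\p$,
\item $Q\cap S$ for the prime ideal $\{s\in S\mid X^s\in Q\}$ of $S$.
\end{itemize}
The ideals $P[S]$ and $D[\p]$ are prime, because their residue rings are the domains $(D/P)[S]$ and $D[S\setminus\p]$.

For a domain (resp. monoid) $H$, let $\X(H)$ be the set of its minimal non-zero (resp. minimal non-empty) prime ideals. Then $H$ is \textit{weakly Krull} if $H=\bigcap_{P\in\X(H)}H_P$ and $\X(H)$ has \textit{finite character}, that is, each non-zero element (resp. each element) of $H$ lies in only finitely many members of $\X(H)$. An empty intersection means the quotient field (resp. group). Factorial domains are weakly Krull.

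Following \cite{FW}, we call $D$ \textit{$G$-UMT} if $P[G]\in\X(D[G])$ for all $P\in\X(D)$, and we call $S$ \textit{$K$-UMT} if $K[\p]\in\X(K[S])$ for all $\p\in\X(S)$. The chain condition on $G$ will enter only through the next result.

\begin{proposition}[Gilmer and Parker {\cite[Theorem 7.13]{GP74}}]\label{GP}
If $G$ satisfies the ACC on cyclic subgroups, then $K[G]$ is factorial.
\end{proposition}

\section{Main Result}

The candidates for the height-one primes of $R$ form the two families
\[
\mathcal P=\{P[S]\mid P\in\X(D)\}\cup\{D[\p]\mid \p\in\X(S)\},\qquad
\mathcal Q=\{M\cap R\mid M\in\X(K[G])\}.
\]
Our first lemma says when all candidates occur.

\begin{lemma}\label{spectrum}
With this notation, the following hold:
\begin{enumerate}
\item $\mathcal P$ consists of the minimal elements among the prime ideals of $R$ that contain a monomial.
\item $\X(R)=\mathcal P\cup\mathcal Q$ if and only if $D$ is $G$-UMT and $S$ is $K$-UMT.
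\item If $R$ is weakly Krull, then $\X(R)=\mathcal P\cup\mathcal Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A prime ideal containing $dX^s$ contains $d$ or $X^s$. Hence it contains a prime ideal $P[S]$ with $P\neq(0)$ or a prime ideal $D[\p]$ with $\p\neq\emptyset$. Ideals of the first kind contain a non-zero constant but no $X^s$, and for the second kind the reverse is true. So there are no inclusions between the two kinds, and the minimal ideals are those with $P\in\X(D)$ resp. $\p\in\X(S)$.

2. Since $K[G]$ is the localization of $R$ at its monomials, $\mathcal Q$ is the set of height-one primes of $R$ without monomials. By 1, all other height-one primes belong to $\mathcal P$. Thus $\X(R)=\mathcal P\cup\mathcal Q$ if and only if every member of $\mathcal P$ has height one. Finally, $P[S]$ and $D[\p]$ have the same heights as their extensions $P[G]$ and $K[\p]$ to the localizations $D[G]$ and $K[S]$.

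3. Suppose that some $Q\in\mathcal P$ does not have height one. Take a monomial $a\in Q$, and let $Q_1,\dots,Q_n$ be the height-one primes containing $a$. By 1, no $Q_i$ is contained in the prime ideal $Q$, so there is $b\in R\setminus Q$ lying in every $Q_i$. As each $R_{Q_i}$ is local of dimension one, there is $m\in\N$ with $b^m/a\in R_{Q_i}$ for all $i$. In the localizations at all other height-one primes, $a$ is a unit. Hence $b^m/a\in R$, and $b^m\in aR\subseteq Q$ contradicts the choice of $b$.
\end{proof}

In \cite[Definition 3.2]{FW}, the properties $G$-UMT and $K$-UMT are introduced as the equality $\X(R)=\mathcal P\cup\mathcal Q$ for $R=D[G]$ and $R=K[S]$ respectively. Part 2, applied to these two rings, confirms that our formulation is equivalent. Next comes the formula announced in the introduction.

\begin{lemma}\label{local}
For every prime ideal $Q$ of $R$, we have $R_Q\cap K[G]=D_{Q\cap D}[S_{Q\cap S}]$.
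\end{lemma}

\begin{proof}
The ring $A=D_{Q\cap D}[S_{Q\cap S}]$ arises from $R$ by inverting the monomials in $R\setminus Q$, so $A\subseteq R_Q\cap K[G]$. Conversely, let $0\neq f\in R_Q\cap K[G]$, and assume by induction that all elements of $R_Q\cap K[G]$ with fewer terms lie in $A$. Since $f\in R_Q$, there is $g\in R\setminus Q$ with $gf\in A$. Choose such a $g$ with as few terms as possible.

Let $u$ and $v$ be the leading terms of $f$ and $g$. Then $vu$ is a term of $gf$, so $vu\in A$. The element $vf-vu$ of $R_Q\cap K[G]$ has fewer terms than $f$, so it lies in $A$, and thus $vf\in A$. Now $(g-v)f\in A$, and the choice of $g$ forces $g-v\in Q$. Therefore $v\notin Q$. So $v$ is a unit of $A$, and $vf\in A$ gives $f\in A$.
\end{proof}

The two lemmas yield the theorem of Fadinger and Windisch.

\begin{theorem}\label{main}
Suppose that $G$ satisfies the ACC on cyclic subgroups. Then the following are equivalent:
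\begin{enumerate}
\item[(a)] $D[S]$ is weakly Krull.
\item[(b)] $D$ is weakly Krull and $G$-UMT, and $S$ is weakly Krull and $K$-UMT.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{spectrum}, each of (a) and (b) implies $\X(R)=\mathcal P\cup\mathcal Q$, and this equality implies both UMT conditions. So we may assume it, and have to show that $R$ is weakly Krull if and only if $D$ and $S$ are. By Proposition \ref{GP}, $K[G]$ is weakly Krull. Hence $\mathcal Q$ has finite character and $\bigcap_{Q\in\mathcal Q}R_Q=K[G]$.

Lemma \ref{local} gives $R_{P[S]}\cap K[G]=D_P[G]$ and $R_{D[\p]}\cap K[G]=K[S_\p]$. Intersecting over $\mathcal P$, we obtain
\[
\bigcap_{Q\in\X(R)}R_Q=K[G]\cap\bigcap_{Q\in\mathcal P}R_Q
=\Bigl(\,\bigcap_{P\in\X(D)}D_P\Bigr)\Bigl[\,\bigcap_{\p\in\X(S)}S_\p\Bigr].
\]
This ring equals $D[S]$ if and only if $\bigcap_{P\in\X(D)}D_P=D$ and $\bigcap_{\p\in\X(S)}S_\p=S$.

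A member of $\mathcal P$ contains all terms of each of its elements, so the finite character of $\mathcal P$ can be tested on monomials. A monomial $dX^s\in R$ lies in $P[S]$ exactly when $d\in P$, and in $D[\p]$ exactly when $s\in\p$. Thus $\X(R)$ has finite character if and only if $\X(D)$ and $\X(S)$ do.
\end{proof}

The proof of the theorem is now complete. For readers who prefer not to quote \cite{GP74}, we add a proof of Proposition \ref{GP}. The \textit{Newton polytope} $N(f)\subseteq G\otimes_\Z\mathbb R$ of $0\neq f\in K[G]$ is the convex hull of its exponents. We use Ostrowski's identity $N(fg)=N(f)+N(g)$ for Laurent polynomials \cite{Ost}, which applies because $f$ and $g$ lie in $K[F]$ for a subgroup $F\cong\Z^n$ of $G$. Studying factors through the edges of Newton polytopes is a well-known technique, see for example \cite{Gao}.

\begin{proof}[Proof of Proposition \ref{GP}]
Comparing largest and smallest exponents shows that the units of $K[G]$ are the monomials. Hence an irreducible $p\in K[G]$ is irreducible in every subring $K[F]$ containing it, where $F\subseteq G$ is a finitely generated subgroup. These Laurent polynomial rings are factorial, and any equation $pc=ab$ holds in one of them. So $p$ is prime. To see that factorizations into irreducibles exist, it suffices to find $\ell\colon K[G]\setminus\{0\}\to\N_0$ that is positive on non-units and satisfies $\ell(fg)\geq\ell(f)+\ell(g)$.

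For distinct $x,y\in G$, the group $G\cap\Q(x-y)$ is a directed union of cyclic groups, hence cyclic by the ACC. Call the index of $\Z(x-y)$ in it the \textit{length} of the segment $[x,y]$, and give points length $0$. Length is additive for sums of parallel segments with endpoints in $G$. Let $\ell(f)$ be the total length of the edges of $N(f)$, where a segment counts as its own edge. Then $\ell(f)>0$ unless $f$ is a monomial.

For a linear form $\lambda$ on the span of $N(f)\cup N(g)$, let $N^\lambda$ denote the face of a polytope $N$ on which $\lambda$ is maximal. An edge $E=N(fg)^\lambda$ is the sum of $E_f=N(f)^\lambda$ and $E_g=N(g)^\lambda$, each of which is a vertex or an edge parallel to $E$. These summands depend only on $E$, since $E_f=\{x\in N(f)\mid (x+N(g))\cap E\neq\emptyset\}$, and likewise for $E_g$. Moreover, every edge $E'$ of $N(f)$ occurs as some $E_f$. Indeed, the forms with $N(f)^\lambda=E'$ are a non-empty open subset of the space of forms constant on $E'$. Avoiding finitely many hyperplanes of that space, we find one that separates any two vertices of $N(g)$ whose difference is not parallel to $E'$, and then $E=N(fg)^\lambda$ is an edge with $E_f=E'$. The same holds for the edges of $N(g)$. Summing lengths over all $E$ gives $\ell(fg)\geq\ell(f)+\ell(g)$.
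\end{proof}

\section{Applications}

Neither lemma of Section 3 places a restriction on $G$. We therefore also obtain the extension of the theorem given in \cite[Corollary 7]{CFW}.

\begin{corollary}
Conditions {\rm (a)} and {\rm (b)} of Theorem \ref{main} are equivalent whenever $K[G]$ is weakly Krull.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{main}, the ACC served only to show that $K[G]$ is weakly Krull.
\end{proof}

A weakly Krull domain or monoid $H$ is \textit{generalized Krull} (resp. \textit{Krull}) if every $H_P$ with $P\in\X(H)$ is a valuation domain or monoid (resp. one with value group $\Z$). Under the ACC, we recover Chouinard's criterion \cite{Chou81} and its known analogue for generalized Krull domains (see \cite[Section 4]{FW} and \cite[Section 4]{CFW} for its history).

\begin{corollary}
Suppose that $G$ satisfies the ACC on cyclic subgroups. Then $D[S]$ is Krull (resp. generalized Krull) if and only if both $D$ and $S$ are.
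\end{corollary}

\begin{proof}
Let $Q=P[S]$ with $P\in\X(D)$. By Lemma \ref{local}, $R_Q\cap K=D_P$. So if $R_Q$ is a valuation domain, then so is $D_P$. Conversely, let $D_P$ be a valuation domain. Dividing $0\neq f\in R$ by a coefficient of least value gives a unit of $R_Q$. Hence $R_Q$ is a valuation domain with the same value group as $D_P$, and in particular $Q$ has height one. The same reasoning relates $R_{D[\p]}$ to $S_\p$ for $\p\in\X(S)$; here one divides $f$ by $X^s$, where $s$ is an exponent of $f$ of least value.

Thus both UMT conditions hold if $D$ and $S$ are generalized Krull. For $Q\in\mathcal Q$, the ring $R_Q$ is a valuation domain with value group $\Z$, because $K[G]$ is factorial. Both implications now follow from Theorem \ref{main} and Lemma \ref{spectrum}.
\end{proof}

\end{document}
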